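\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Set}{\mathbf{Set}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Molecularity over Boolean toposes by a single pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Menni's theorem that a connected essential geometric morphism ${p : \calE \rightarrow \calS}$ is molecular whenever $\calS$ is Boolean and $p_!$ preserves finite products. An exponential in the slice over a decidable object is exhibited as a pullback of three objects that visibly belong to $\calS$. For hyperconnected $p$, the identification of $\calS$ with the decidable objects of $\calE$ follows from the singleton map ${X \rightarrow 2^X}$. The same pullback shows that a geometric morphism with cartesian closed inverse image is molecular as soon as every object of its codomain is a quotient of a decidable one.
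\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Barr and Par\'e \cite{BarrPare} extended local connectedness from spaces to geometric morphisms, under the name of molecularity. The condition asks that the inverse image functor preserve exponentials in every slice. Preservation of ordinary exponentials is usually much easier to check, but it is not enough in general \cite{GarnerStreicher}. Whether it is enough for the pre-cohesive morphisms of Axiomatic Cohesion was asked in \cite{LawvereMenni}.

Menni settled the case of a Boolean base. His main result \cite[Theorem~3.3]{Menni} says that a connected essential ${p : \calE \rightarrow \calS}$, with $\calS$ Boolean and $p_!$ preserving finite products, is molecular. He also shows that, if $p$ is hyperconnected as well, then $\calS$ is the category of decidable objects of $\calE$ \cite[Proposition~3.5]{Menni}. Our purpose is to give simpler proofs of both statements (Theorem~\ref{Thm} and Proposition~\ref{PropDec}).

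The idea is that a function defined on one fibre of ${X \rightarrow B}$ can be extended to all of $X$ by a dummy value, provided that $B$ is decidable. Exponentials over $B$ are therefore built from ordinary exponentials, the functor ${(-)+1}$ and one pullback (Section~\ref{SecExp}). The subcategory ${\calS \rightarrow \calE}$ is closed under these three operations, and this is the theorem (Section~\ref{SecMol}). In Section~\ref{SecCILC}, which the main proof does not need, we extend the argument to a class of bases that includes all toposes of sheaves on locales.

\begin{remark}
The proof in \cite{Menni} uses a lemma of Gates to show that $p_!$ preserves pullbacks over decidable objects, and then invokes the theorem relating stable units to molecularity \cite[Proposition~10.3]{LawvereMenni}. Hemelaer proved the stronger result that, over a Boolean base, it suffices for $p^*$ to be cartesian closed \cite[Theorem~5.10]{Hemelaer}. His paper obtains a left adjoint from a theorem of Barr and Par\'e, and studies its Frobenius maps through Beck--Chevalley conditions. (I rely on \cite{Menni} and on the earlier parts of \cite{Hemelaer} for this description, and have not seen the proof of Theorem~5.10 itself.) The proof below checks the definition of molecularity directly. It needs no stable units, Frobenius maps or Beck--Chevalley conditions, and no theorem characterizing molecular morphisms. It also yields Hemelaer's theorem, without constructing any left adjoint.

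Two ingredients are borrowed. Using Booleanness only through decidability is Menni's idea. The pullback is the classical construction of exponentials in a slice topos from partial map classifiers \cite[Theorem~1.42]{JohnstoneTT}, with ${Y+1}$ in place of the classifier $\widetilde{Y}$. What we add is that this replacement is legitimate over a decidable object, even though $\calE$ need not be Boolean, and that the theorem is then immediate.
\end{remark}

Our general reference for toposes is \cite{elephant}. The only special property of their coproducts that we need is {\em extensivity}: finite coproducts are stable under pullback, and the functor
\[ + : \calE/B \times \calE/C \longrightarrow \calE/(B+C) \]
is an equivalence for all objects $B$ and $C$. A functor is {\em cartesian closed} if it preserves finite products and exponentials, together with their evaluation maps.

\section{Decidable objects and exponentials in slices}
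\label{SecExp}

An object $B$ of a topos $\calE$ is called {\em decidable} if there is a coproduct decomposition ${B \times B = B + K}$ whose first injection is the diagonal. For such a $B$ we put
\[ \delta = \mathrm{id} + {!} \ : \ B \times B = B + K \longrightarrow B + 1. \]
So ${\delta(b, b')}$ is $b$ when ${b = b'}$, and is the added point otherwise.

\begin{proposition}\label{PropExp}
Let $B$ be a decidable object of a topos $\calE$, and let ${x : X \rightarrow B}$ and ${y : Y \rightarrow B}$ be maps. Form the pullback
\[\xymatrix{
P \ar[d]_-{q} \ar[r]^-{k} & (Y+1)^X \ar[d]^-{(y+1)^X} \\
B \ar[r]_-{s} & (B+1)^X
}\]
where $s$ is the transpose of ${\delta (\mathrm{id} \times x) : B \times X \rightarrow B+1}$. Then $q$ is the exponential $y^x$ in ${\calE/B}$.
\end{proposition}
\begin{proof}
Let ${t : T \rightarrow B}$ be an object of ${\calE/B}$, and let ${u : T \times_B X \rightarrow B}$ be the product of $t$ and $x$ there. Pulling back ${B \times B = B + K}$ along ${t \times x}$ gives a decomposition ${T \times X = (T \times_B X) + N}$, under which the transpose ${\delta(t \times x)}$ of ${s t}$ is ${u + {!}}$.

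By the universal properties of the pullback and of ${(-)^X}$, a map ${t \rightarrow q}$ in ${\calE/B}$ amounts to a map
\[ g : (T \times_B X) + N \longrightarrow Y + 1 \qquad \textnormal{such that} \qquad (y+1)\, g = u + {!}. \]
By extensivity, these $g$ are exactly the maps ${h + {!}}$ for a unique ${h : T \times_B X \rightarrow Y}$ with ${y h = u}$. The resulting bijection ${(\calE/B)(t, q) \cong (\calE/B)(u, y)}$ is transposition followed by restriction to ${T \times_B X}$, so it is natural in $t$.
\end{proof}

In $\Set$, an element of $P$ over $b$ is a function ${X \rightarrow Y + 1}$ that sends the fibre $X_b$ into $Y_b$ and everything else to the added point.

\section{Molecularity over a Boolean base}
\label{SecMol}

For a geometric morphism ${p : \calE \rightarrow \calS}$ and an object $B$ of $\calS$, write ${(p/B)^* : \calS/B \rightarrow \calE/p^*B}$ for the functor that applies $p^*$ to maps into $B$. We use the same definition as \cite{Menni}.

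\begin{definition}
The morphism $p$ is {\em molecular} if ${(p/B)^*}$ is cartesian closed for all $B$ in $\calS$.
\end{definition}

Suppose that $p$ is {\em connected}, meaning that $p^*$ is fully faithful. We may then identify $\calS$ with the full subcategory of $\calE$ on the {\em discrete} objects, those isomorphic to some ${p^* A}$. It is closed under finite limits and finite coproducts, and ${(p/B)^*}$ becomes the full inclusion ${\calS/B \rightarrow \calE/B}$.

Suppose also that $p$ is {\em essential}, so that $p^*$ has a left adjoint $p_!$, and that $p_!$ preserves finite products. Then the bijections
\[ \calE(T \times X, p^* A) \cong \calS(p_! T \times p_! X, A) \cong \calE(T, p^*(A^{p_! X})), \]
natural in $T$, show that ${(p^*A)^X \cong p^*(A^{p_! X})}$. This is the easy direction of a familiar fact \cite[A4.3.1]{elephant}, and we record it as follows:
\begin{equation}\label{EqIdeal}
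\textnormal{if $D$ is discrete then $D^X$ is discrete, for every $X$ in $\calE$.}
\end{equation}

\begin{theorem}[Menni]\label{Thm}
Let ${p : \calE \rightarrow \calS}$ be a connected and essential geometric morphism whose leftmost adjoint preserves finite products. If $\calS$ is Boolean then $p$ is molecular.
\end{theorem}
\begin{proof}
Let ${x : X \rightarrow B}$ and ${y : Y \rightarrow B}$ be maps between discrete objects. The diagonal of $B$ has a complement in the Boolean topos $\calS$, and hence in $\calE$. By Proposition~\ref{PropExp}, the domain of the exponential $y^x$ in ${\calE/B}$ is the pullback of a diagram
\[ B \longrightarrow (B+1)^X \longleftarrow (Y+1)^X. \]
These three objects are discrete, by \eqref{EqIdeal}, and therefore so is the pullback. Thus the full subcategory ${\calS/B}$ of ${\calE/B}$ is closed under exponentials as well as finite products, so its inclusion is cartesian closed.
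\end{proof}

A connected morphism $p$ is {\em hyperconnected} if the counit of ${p^* \dashv p_*}$ is monic or, equivalently, if subobjects of discrete objects are discrete \cite[A4.6.6]{elephant}. For these morphisms the second half of Menni's result also follows from \eqref{EqIdeal}, by way of the usual singleton map.

\begin{proposition}[Menni]\label{PropDec}
Let ${p : \calE \rightarrow \calS}$ be hyperconnected and essential, with $p_!$ preserving finite products. Then every decidable object of $\calE$ is discrete. If $\calS$ is Boolean then $p$ is molecular, and the discrete objects are exactly the decidable ones.
\end{proposition}
\begin{proof}
Let $X$ be decidable, let ${2 = 1+1}$, and let ${\chi : X \times X \rightarrow 2}$ classify the diagonal. The transpose ${X \rightarrow 2^X}$ is monic: if it identifies ${a, b : T \rightarrow X}$ then ${\chi\langle a, b\rangle = \chi\langle b, b\rangle}$, so ${\langle a, b \rangle}$ factors through the diagonal. The object $2^X$ is discrete by \eqref{EqIdeal}, and hence so is its subobject $X$. If $\calS$ is Boolean then $p$ is molecular by Theorem~\ref{Thm}, and we saw in its proof that discrete objects are decidable.
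\end{proof}

\section{CILC toposes and pre-cohesion}
\label{SecCILC}

Following \cite{Hemelaer}, call a topos $\calS$ {\em CILC} if every geometric morphism ${p : \calE \rightarrow \calS}$ with cartesian closed inverse image is molecular. Here $p^*$ need not be full, so we have to keep track of evaluation maps.

\begin{lemma}\label{LemSlice}
Let ${p : \calE \rightarrow \calS}$ be a geometric morphism such that $p^*$ is cartesian closed. Then ${(p/B)^*}$ is cartesian closed for each decidable $B$ in $\calS$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{PropExp} in $\calS$ to objects $x$ and $y$ of ${\calS/B}$. Taking ${t = q}$ in its proof shows that the evaluation ${e : P \times_B X \rightarrow Y}$ is the unique map making the following diagram commute.
\[\xymatrix{
P \times_B X \ar[d] \ar[rrr]^-{e} & & & Y \ar[d]^-{\mathrm{in}} \\
P \times X \ar[rr]_-{k \times \mathrm{id}} & & (Y+1)^X \times X \ar[r]_-{\mathrm{ev}} & Y+1
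}\]
The functor $p^*$ preserves finite limits, finite coproducts and exponentials. So ${p^*B}$ is decidable, and $p^*$ carries the map $\delta$ for $B$ to the one for ${p^*B}$. It therefore carries both the pullback of Proposition~\ref{PropExp} and the diagram above to the corresponding diagrams for ${p^*x}$ and ${p^*y}$. By Proposition~\ref{PropExp} in $\calE$, the object ${p^*q}$ with evaluation ${p^*e}$ is the exponential ${(p^*y)^{p^*x}}$.
\end{proof}

When $\calS$ is Boolean every $B$ is decidable, so Lemma~\ref{LemSlice} already gives \cite[Theorem~5.10]{Hemelaer}. A standard descent argument gives the following extension, which I have not found in the literature.

\begin{theorem}\label{ThmCILC}
If every object of a topos $\calS$ is a quotient of a decidable object then $\calS$ is CILC.
\end{theorem}
\begin{proof}
We use two basic facts about toposes: pullback along any map is a cartesian closed functor between slices, and pullback along an epimorphism reflects isomorphisms.

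Let ${p : \calE \rightarrow \calS}$ have cartesian closed inverse image. Given $C$ in $\calS$, choose an epimorphism ${r : B \rightarrow C}$ with $B$ decidable. As $p^*$ preserves pullbacks,
\[ (p^*r)^* \circ (p/C)^* \ \cong \ (p/B)^* \circ r^*, \]
and the right side is cartesian closed by Lemma~\ref{LemSlice}. For $x$ and $y$ in ${\calS/C}$, let ${\kappa : p^*(y^x) \rightarrow (p^*y)^{p^*x}}$ be the comparison map of ${(p/C)^*}$. The comparison map of the left side is ${(p^*r)^*\kappa}$ followed by a comparison map of ${(p^*r)^*}$. Both the composite and its second factor are invertible, so ${(p^*r)^*\kappa}$ is invertible. Since ${p^*r}$ is epic, $\kappa$ is invertible.
\end{proof}

\begin{example}\label{ExLocale}
A sheaf on a locale is a quotient of a coproduct ${\sum_i U_i}$ of subterminal sheaves. This coproduct is decidable, because its diagonal has the complement ${\sum_{i \neq j} U_i \times U_j}$. Hence the topos of sheaves on any locale, and in particular on any topological space, is CILC.
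\end{example}

Theorem~\ref{ThmCILC} does not subsume all the examples in \cite{Hemelaer}, which include presheaves on any commutative monoid. Some hypothesis on $\calS$ is necessary, by \cite{GarnerStreicher}.

A geometric morphism $p$ is {\em pre-cohesive} if it satisfies the hypotheses in the first sentence of Proposition~\ref{PropDec} and, in addition, $p_*$ has a right adjoint. We obtain a positive answer to the question in \cite{LawvereMenni} for further bases.

\begin{corollary}
Let $\calS$ be a topos in which every object is a quotient of a decidable one; for instance, a Boolean topos or the topos of sheaves on a locale. Then every pre-cohesive ${p : \calE \rightarrow \calS}$ is molecular.
\end{corollary}
\begin{proof}
The fully faithful $p^*$ is cartesian closed by \eqref{EqIdeal}, so Theorem~\ref{ThmCILC} applies.
\end{proof}

These arguments do not decide the question for an arbitrary base.

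\end{document}
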